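\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}

\title{The Existence Problem for Coleman--De Luccia Instantons with Several Scalar Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a potential on a complete Riemannian manifold $N$, with a strict local minimum of positive energy that is not its unique global minimum. The decay of this de Sitter vacuum is expected to be governed by an $O(n)$-invariant solution of the Einstein--scalar field equations on $S^n$ with one negative mode. We prove that a solution exists at the mountain pass level of the action whenever $V$ stays above the barrier height at infinity. The number of fields and the strength of gravity are arbitrary, and $V$ may change sign. The solution is either a Hawking--Moss instanton or a non-constant Coleman--De Luccia instanton with exactly one invariant negative mode, counted in the volume gauge. The second case occurs under the Jensen--Steinhardt condition, whose constant is optimal.
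\end{abstract}

\section{Introduction}
Let $N$ be a complete connected Riemannian manifold, let $V:N\to\mathbb R$ be smooth, and let $n\ge3$. We look for a metric $g$ on $S^n$ and a map $\phi:S^n\to N$ satisfying
\begin{equation}\label{EE}
Ric(g)=\langle d\phi,d\phi\rangle+\frac{2V(\phi)}{n-2}\,g,\qquad \mathrm{tr}_g\nabla d\phi=\nabla V(\phi).
\end{equation}
These are the Euler--Lagrange equations of the Euclidean action
\[
S(g,\phi)=\int_{S^n}\Big(-\frac12\mathrm{scal}(g)+\frac12|d\phi|^2+V(\phi)\Big)\,d\mathrm{vol}_g .
\]
We call a smooth $O(n)$-invariant solution an \emph{instanton}. Coleman and De Luccia \cite{CDL} proposed that instantons with non-constant $\phi$ describe the decay of a de Sitter vacuum, that is, of a local minimum of $V$ at which $V>0$. The constant solutions at the top of a barrier are due to Hawking and Moss \cite{HM}. The theory requires that a suitable instanton exist and that it have exactly one negative mode.

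Without gravity, these questions are well understood. Existence on $\mathbb R^n$ is proved by Coleman, Glaser and Martin in \cite{CGM} for one field, and by Brezis and Lieb in \cite{BL} for several. Coleman counts the negative modes in \cite{Col}. With gravity and one field, instantons are found by an overshoot--undershoot argument. For $n=4$, this leads to the criterion $V''<-4H^2$ of Jensen and Steinhardt \cite{JS}, where $H^2=V/3$ and both sides are evaluated at the top of the barrier; see also \cite{BD,HW}. The argument depends on the ordering of the real line. Johnson and Larfors discuss the resulting difficulty of proving existence for several fields in \cite{JL}, and particular models are treated numerically, as in \cite{SYS}. Brown and Dahlen show in \cite{BrD} that instantons can disappear abruptly when the potential is deformed. To our knowledge, no general existence theorem is available when $\dim N\ge2$.

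The obstacle to a variational proof is that $S$ has infinitely many positive and infinitely many negative directions. This also underlies the \emph{negative mode problem} raised by Lavrelashvili, Rubakov and Tinyakov in \cite{LRT}. When metric perturbations are eliminated by means of the linearised constraint, the remaining kinetic term can change sign, and infinitely many negative modes appear. For one field, Khvedelidze, Lavrelashvili and Tanaka \cite{KLT} obtain a single negative mode provided that a certain coefficient is positive along the whole instanton; see also \cite{GT}. This condition can fail. For large `type B' bubbles, Lee and Weinberg \cite{LW} find evidence that the usual negative mode is absent, while Yang \cite{Yang} argues that it can be recovered. Jinno and Sato \cite{JiS} explain how the count depends on the choice of variables, and a recent discussion appears in \cite{Oo}.

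In this paper we use enclosed volume as the radial coordinate. The action is then strictly concave in the area of the orbits, whatever the potential. This allows us to eliminate the metric exactly, and the remaining functional of $\phi$ always has a positive kinetic term. We prove that its mountain pass level is attained by an instanton with at most one negative mode. We also construct a negative mode for every non-constant instanton, without any condition on the size of the bubble.

Several ingredients are borrowed. The volume coordinate is familiar from isoperimetric comparison \cite{Bray} and from unimodular gravity \cite{HT}, where the cosmological constant appears as a constant of integration. The use of the Bianchi identity to reduce the constraint to one scalar equation is standard in cohomogeneity one \cite{EW,But}. The function $U$ below is Espinosa's tunnelling potential \cite{Esp}.

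\section{Preliminaries and the Main Results}
Throughout, we set
\[
m=n-1,\qquad a=\frac{m-1}{m},\qquad \kappa=\frac n{n-2}.
\]
An $O(n)$-invariant pair has the form $g=dt^2+\rho(t)^2g_{S^m}$, $\phi=\phi(t)$, where $t\in[0,T]$ and $\rho>0$ on $(0,T)$. It is smooth on $S^n$ when, at each endpoint, $\phi$ has a smooth even extension and $\rho$ has a smooth odd extension with $|\dot\rho|=1$. Write
\[
h=\frac{\dot\rho}{\rho},\qquad e=|\dot\phi|^2,\qquad U=\frac{m(m-1)}2\,\frac{1-\dot\rho^2}{\rho^2},\qquad d\nu=\rho^m\,dt.
\]
Then \eqref{EE} is equivalent to
\begin{align}
\nabla_t\dot\phi+mh\dot\phi&=\nabla V(\phi),\label{E1}\\
\dot h&=-\frac1{\rho^2}-\frac e{m-1},\label{E2}\\
U&=V(\phi)-\frac e2.\label{E3}
\end{align}
A critical point of $V$ with value $v>0$ gives a constant instanton. Its metric is round of radius $1/H(v)$ and its action is $\sigma(v)$, where
\[
H(v)^2=\frac{2v}{m(m-1)},\qquad \sigma(v)=-\frac{2v\,|S^n|}{(n-2)H(v)^n}.
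\]
The function $\sigma$ is increasing, and $\sigma(v)=-24\pi^2/v$ when $n=4$.

Let $x\in[0,1]$ be the fraction of the total volume enclosed by an orbit, and denote $d/dx$ by a prime. The metric becomes
\begin{equation}\label{VG}
g=\ell^2\big(u^{-2}dx^2+u^{2/m}g_{S^m}\big)
\end{equation}
for a constant $\ell>0$ and a function $u(x)$ vanishing at $0$ and $1$. Thus $dt=\ell\,dx/u$, $\rho=\ell u^{1/m}$ and $d\nu=\ell^ndx$. After an integration by parts,
\begin{equation}\label{ACT}
\frac{S}{|S^m|}=\ell^nA(\phi)-\frac{\ell^{n-2}}2E_w(u),\qquad A(\phi)=\int_0^1V(\phi)\,dx,\qquad w=|\phi'|^2,
\end{equation}
where
\[
E_w(u)=L_w(u)+m(m-1)\int_0^1u^{-2/m}dx,\qquad L_w(z)=\int_0^1(az'^2-wz^2)\,dx.
\]
Equations \eqref{E1} and \eqref{E2} now read
\begin{align}
\nabla_x(u^2\phi')&=\ell^2\nabla V(\phi),\label{X1}\\
-u''&=\frac{wu}a+mu^{-1-2/m}.\label{X2}
\end{align}
Let $u_0$ be the function corresponding to the round metric. It is concave, belongs to $H^1_0(0,1)$, solves \eqref{X2} with $w=0$, and is comparable to $(x(1-x))^{m/n}$. The number $Y_0=E_0(u_0)$ is the scalar curvature of the round metric with $\ell=1$.

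Let $W=L^1((0,1),x(1-x)dx)$, and let $\mathcal O\subset W$ consist of those $w$ for which $L_w$ is positive definite on $H^1_0(0,1)$. For $w\in\mathcal O$, and for curves with $|\phi'|^2\in\mathcal O$, define
\[
Y(w)=\inf\{E_w(u):u\in H_0^1(0,1),\ u\ge0\},\qquad
F(\phi)=A(\phi)\left(\frac{Y_0}{Y(|\phi'|^2)}\right)^{\kappa}.
\]
We will see that $Y(0)=Y_0$, so $F=V$ on constant curves. For any numbers $A,Y>0$,
\begin{equation}\label{MIN}
\min_{\ell>0}\Big(\ell^nA-\frac{\ell^{n-2}}2Y\Big)=-\frac Yn\Big(\frac Y{2\kappa A}\Big)^{\frac{n-2}2}
=\frac{\sigma\big(A(Y_0/Y)^\kappa\big)}{|S^m|},
\end{equation}
and the minimum occurs at $\ell^2=Y/(2\kappa A)$. The last equality follows from homogeneity and the case of the round sphere. Hence, where $F>0$, $\sigma(F)$ is the action with the metric eliminated.

We count negative modes by making the same elimination at second order. Perturb an instanton by replacing $\ell$, $u$ and $\phi$ with $(1+\lambda)\ell$, $(1+\zeta)u$ and $\exp_\phi X$. Here $\lambda\in\mathbb R$, while the function $\zeta$ and the section $X$ of $\phi^*TN$ are invariant and of class $H^1$ on $(S^n,g)$. Put $j=2\langle\dot\phi,\nabla_tX\rangle$. By \eqref{ACT}--\eqref{X2}, the second variation of $S/|S^m|$ is
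\[
Q_0(X)+2\int\zeta j\,d\nu-Z(\zeta)+2n\lambda^2\int V\,d\nu+4\lambda\int\langle\nabla V,X\rangle\,d\nu,
\]
where
\begin{align*}
Q_0(X)&=\int\big(|\nabla_tX|^2-\langle R^N(X,\dot\phi)\dot\phi,X\rangle+\Hess V(X,X)\big)\,d\nu,\\
Z(\zeta)&=a\int\Big(\dot\zeta^2+\frac{2n\zeta^2}{\rho^2}\Big)d\nu .
\end{align*}
By Hardy's inequality, $Z$ is equivalent to the square of the $H^1$ norm, and $\int V\,d\nu>0$ by Lemma \ref{BI} below. So the $\zeta$-block is negative definite and the $\lambda$-block is positive for \emph{every} instanton, including the undecayed vacuum. Completing both squares leaves
\begin{equation}\label{Q}
Q(X)=Q_0(X)+\max_\zeta\Big(2\int\zeta j\,d\nu-Z(\zeta)\Big)-\frac{2\big(\int\langle\nabla V,X\rangle\,d\nu\big)^2}{n\int V\,d\nu}.
\end{equation}
The \emph{number of negative modes} of the instanton is the index of $Q$.

We make the following assumption on the potential.
\begin{hypothesis}\label{HYP}
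The point $p\in N$ is a strict local minimum of $V$ with $V(p)>0$, and $q\ne p$ is a point with $V(q)\le V(p)$. If $b$ denotes the infimum of $\max V\circ\gamma$ over all paths $\gamma$ in $N$ from $p$ to $q$, then $\{V\le b'\}$ is compact for some $b'>b$.
\end{hypothesis}
\noindent The last condition holds if $N$ is compact, or if $V\to+\infty$ at infinity at any rate. It implies that $V\ge-M$ for some $M>0$. Let $\mathcal H=H^1([0,1],N)$, and let $c$ be the infimum of $\max F$ over all continuous paths in $\{\phi\in\mathcal H:|\phi'|^2\in\mathcal O\}$ joining the constant curves $p$ and $q$. Our main result is that this level is attained.

\begin{theorem}\label{MAIN}
Suppose that Hypothesis \ref{HYP} holds. Then $V(p)<c\le b$, and there is an instanton $(g,\phi)$ with action $\sigma(c)$ for which one of the following is true.

(i) The map $\phi$ is non-constant, and the instanton has exactly one negative mode.

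(ii) The map $\phi$ is constant, with value a critical point $y$ such that $V(y)=c$. The lowest eigenvalue of $\Hess V(y)$ lies in $[-nH(c)^2,0]$, and all the others are non-negative.
\end{theorem}

In particular, the Jensen--Steinhardt criterion is valid for any number of fields.

\begin{cor}\label{JSC}
Suppose in addition that every critical point $y$ with $V(p)<V(y)\le b$ is non-degenerate, and that at those of index one the negative eigenvalue of $\Hess V$ is less than $-nH(V(y))^2$. Then case (i) occurs and $c<b$.
\end{cor}

Part of the count in case (i) is a general fact, which needs no assumption on $V$.

\begin{theorem}\label{NEG}
Every non-constant instanton has at least one, and at most finitely many, negative modes.
\end{theorem}

\begin{remark}
For $n=4$, the tunnelling exponent is $\sigma(c)-\sigma(V(p))=24\pi^2(1/V(p)-1/c)$. It is positive and at most the Hawking--Moss exponent of the barrier, and it is strictly smaller in Corollary \ref{JSC}. Restoring Newton's constant $G_N$ multiplies $H^2$ by $8\pi G_N$. For a Morse potential satisfying Hypothesis \ref{HYP}, the corollary therefore applies for all $G_N$ below an explicit threshold.

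If there are intermediate vacua, $c$ is the level of the highest step on the best route from $p$ to $q$. We do not claim that $\phi$ passes near both points; compare \cite{BrD}. We also make no claim about non-invariant competitors or perturbations, or about the contour of the gravitational path integral.
\end{remark}

We finish this section by showing that \eqref{E3} holds automatically up to a constant.

\begin{lemma}\label{BI}
Let $\phi$ be continuous on $[0,T]$, and $C^1$ and piecewise smooth on $(0,T)$. Suppose that \eqref{E2} holds on $(0,T)$ and that \eqref{E1} holds wherever $\dot\phi\ne0$. Then, for some constant $\delta$,
\begin{equation}\label{UD}
\dot U=mhe,\qquad U=V(\phi)+\delta-\frac e2 .
\end{equation}
If $\rho\to0$ and $\dot\rho$ stays bounded at both endpoints, then
\begin{equation}\label{INT}
\int(V+\delta)\,d\nu=\frac{(m-1)^2}2\int\rho^{-2}d\nu.
\end{equation}
\end{lemma}
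\begin{proof}
Differentiating $U=\frac{m(m-1)}2(\rho^{-2}-h^2)$ and using \eqref{E2} gives $\dot U=mhe$. By \eqref{E1}, $V-e/2$ has the same derivative. Using \eqref{E2} again,
\[
V+\delta=U+\frac e2=\frac{(m-1)^2}{2\rho^2}-\frac{m-1}{2\rho^m}\frac d{dt}(\rho^{m-1}\dot\rho),
\]
and integration gives \eqref{INT}.
\end{proof}

\section{The Reduced Functional}
This section establishes the properties of $Y$ and $F$ that we need. Every $z\in H^1_0(0,1)$ satisfies
\begin{equation}\label{SOB}
z(x)^2\le x(1-x)\int_0^1z'^2 .
\end{equation}
For $w\in W$, it follows that $z\mapsto\int wz^2$ is continuous along weakly convergent sequences. Hence $L_w$ is coercive for $w\in\mathcal O$, and $\mathcal O$ is open.

Let $\mathcal B$ be the Banach space of continuous functions on $[0,1]$ with finite norm $\sup|z|/u_0$. Let $\Gamma$ be the Green's operator of $-d^2/dx^2$ with Dirichlet conditions. Its kernel satisfies $\Gamma(x,y)\beta(y)\le y(1-y)\beta(x)$ for every concave $\beta\ge0$. For such $\beta$, and for $f\in L^1$, we therefore have
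\begin{equation}\label{GR}
\Gamma(|w|\beta)\le\|w\|_W\beta,\qquad |\Gamma f|\le\|f\|_{L^1}\,x(1-x),\qquad \Gamma(mu_0^{-1-2/m})=u_0.
\end{equation}

\begin{lemma}\label{UW}
Let $w\in\mathcal O$ be non-negative. Then $E_w$ has a unique minimiser $u=u[w]$. It is concave, solves \eqref{X2}, and satisfies $u\in\mathcal B$ and $u\ge u_0$. Moreover, $u[0]=u_0$ and
\begin{equation}\label{YID}
Y(w)=n(n-2)\int_0^1u^{-2/m}\le Y_0-\int_0^1wu_0^2.
\end{equation}
\end{lemma}
\begin{proof}
The functional $E_w$ is coercive, strictly convex and lower semicontinuous, and it is finite at $u_0$. So it has a unique minimiser $u$. Variations by non-negative test functions give $-au''\ge wu\ge0$ in the sense of distributions. Thus $u$ is concave, hence positive on $(0,1)$, and it solves \eqref{X2}. On the set $\{u<u_0\}$ we have $(u_0-u)''>0$, so this set is empty. Consequently,
\[
u=\Gamma\big(wu/a+mu^{-1-2/m}\big)\le\Gamma(wu/a)+u_0 ,
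\]
and in particular $u[0]=u_0$.

Write $w=w_1+w_2$ with $w_1\in L^1$ and $\|w_2\|_W\le a/2$. For $s>0$, let $K_s=\sup u/(u_0+s)$. By \eqref{GR}, $K_s\le K_s/2+C$ with $C$ independent of $s$. Letting $s\to0$ shows that $u\in\mathcal B$.

Differentiating $E_w(su)$ at $s=1$ gives $L_w(u)=(m-1)\int u^{-2/m}$, which proves the equality in \eqref{YID}. The inequality is $Y(w)\le E_w(u_0)$.
\end{proof}

\begin{lemma}\label{SM}
The function $Y$ is smooth in a $W$-neighbourhood of each non-negative $w\in\mathcal O$, and the minimiser is a smooth $\mathcal B$-valued function there. With $u=u[w]$ and $P=(m+2)u^{-2-2/m}$,
\begin{equation}\label{DY}
DY[k]=-\int ku^2,\qquad -\frac12D^2Y[k,k]=\max_{z\in H^1_0}\Big(2\int kuz-L_w(z)-a\int Pz^2\Big).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{GR}, the map $(u,w)\mapsto u-\Gamma(wu/a+mu^{-1-2/m})$ is smooth from $\{u\in\mathcal B:\inf u/u_0>0\}\times W$ to $\mathcal B$. Its derivative in $u$ is
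\begin{equation}\label{LIN}
z\mapsto z+\Gamma(Pz)-\Gamma(wz/a).
\end{equation}
If $w\in L^1$, the last term is a compact operator, by the Arzel\`a--Ascoli theorem and the fact that $x(1-x)/u_0\to0$ at the endpoints. By \eqref{GR} and density, it is compact for every $w\in W$.

The operator $z\mapsto z+\Gamma(Pz)$ is injective by the maximum principle. To see that it is onto, take $f\in\mathcal B$ and solve $-y''+Py=Pf$ on $[s,1-s]$ with zero boundary values. As $u_0$ is concave, the maximum principle gives $|y|\le\|f\|_{\mathcal B}u_0$. Letting $s\to0$ along a subsequence, we obtain a solution $y\in\mathcal B$, and $z=f-y$ satisfies $z+\Gamma(Pz)=f$. Therefore \eqref{LIN} is Fredholm of index zero.

Since $n\ge3$, the function $|w|u_0+u_0^{-1-2/m}$ is integrable against $\sqrt{x(1-x)}$ for every $w\in W$. By \eqref{SOB}, any function dominated by a multiple of it defines an element of $H^{-1}$, and its image under $\Gamma$ lies in $H^1_0$. So an element $z$ of the kernel of \eqref{LIN} lies in $H^1_0$ and satisfies $L_w(z)+a\int Pz^2=0$. Hence $z=0$, and \eqref{LIN} is invertible.

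The implicit function theorem now gives solutions of \eqref{X2} depending smoothly on $w$. By the previous paragraph, they are weak solutions in $H^1_0$, so they are the minimisers by convexity. They satisfy the equality in \eqref{YID}, which shows that $Y$ is smooth. The formula for $DY$ follows from $Y(w+k)\le Y(w)-\int ku^2$. Differentiating it gives $D^2Y[k,k]=-2\int kuz$, where $z\in H_0^1$ solves $-az''-wz+aPz=ku$. This is the second formula in \eqref{DY}.
\end{proof}

If $z=u\zeta$ has compact support in $(0,1)$, then \eqref{X2} gives
\begin{equation}\label{ZZ}
L_w(z)+a\int Pz^2=a\int_0^1\big(u^2\zeta'^2+2nu^{-2/m}\zeta^2\big)dx=\ell^{2-n}Z(\zeta).
\end{equation}
Such functions are dense in both of the relevant spaces. So at an instanton with $w\in\mathcal O$, the middle term of \eqref{Q} equals $-\frac12\ell^{n-2}D^2Y[k,k]$ with $k=2\langle\phi',\nabla_xX\rangle$.

The next lemma describes $Y$ near the boundary of $\mathcal O$.

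\begin{lemma}\label{CL}
Let $w_i\in\mathcal O$ be non-negative, with $\inf_iY(w_i)>0$. Then the functions $u[w_i]$ are uniformly bounded. If $w_i\to w$ in $W$, then $w\in\mathcal O$.
\end{lemma}
\begin{proof}
Each $u=u[w_i]$ satisfies $u\ge u_0$ and, by concavity, $u\ge x(1-x)\max u$. If the maxima were unbounded, \eqref{YID} and dominated convergence would give $\inf Y(w_i)=0$.

Now suppose that $w_i\to w\notin\mathcal O$. Then $L_w$ is non-negative and has a non-zero null vector $z$. Replacing $z$ by $|z|$, we may assume that $z\ge0$. Since $-az''=wz$, the function $z$ is concave, and so positive on $(0,1)$. For $K,s>0$,
\[
\limsup_iY(w_i)\le E_w(Kz+su_0)=s^2L_w(u_0)+m(m-1)\int(Kz+su_0)^{-2/m}.
\]
Letting $K\to\infty$ and then $s\to0$ gives a contradiction.
\end{proof}

We can now show that $F$ has a mountain pass geometry.

\begin{lemma}\label{GEO}
Under Hypothesis \ref{HYP}, we have $V(p)<c\le b$.
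\end{lemma}
\begin{proof}
Paths of constant curves show that $c\le b$. Choose $s>0$ so that $V>V(p)$ on the punctured closed ball of radius $2s$ about $p$. This ball does not contain $q$. Let $\beta>0$ be the minimum of $V-V(p)$ on $\{s/2\le\dist(\cdot,p)\le3s/2\}$.

Put $D=\int u_0^2|\phi'|^2$. By \eqref{YID}, $(Y_0/Y)^\kappa\ge1+D/Y_0$. The Cauchy--Schwarz inequality gives
\[
\dist(\phi(x),\phi(\tfrac12))^2\le CD\,(x(1-x))^{-1/\kappa},
\]
so this distance exceeds $s/2$ only on a set of measure at most $CD^\kappa$. Since $V\ge-M$, we obtain $A(\phi)\ge V(p)-CD^\kappa$ if $\dist(\phi(\frac12),p)\le s$, and $A(\phi)\ge V(p)+\beta-CD^\kappa$ if $\dist(\phi(\frac12),p)=s$.

Every path from $p$ to $q$ meets the boundary of $\{D<D_0,\ \dist(\phi(\frac12),p)<s\}$. For small $D_0>0$, we have on this boundary
\[
F\ge\min\big\{(V(p)-CD_0^\kappa)(1+D_0/Y_0),\ V(p)+\beta-CD_0^\kappa\big\}>V(p),
\]
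because $\kappa>1$.
\end{proof}

\section{The Negative Mode}
We now prove Theorem \ref{NEG}. The middle term of \eqref{Q} is non-negative, so
\[
Q(X)\ge\int(|\nabla_tX|^2-C|X|^2)\,d\nu,
\]
and the index is finite by Rellich's theorem. We look for a negative direction of the form $X=\xi\dot\phi$. The following lemma supplies a function $\xi$ for which the maximum in \eqref{Q} can be computed exactly.

\begin{lemma}\label{XI}
For every instanton, there are functions $\theta$ and $\xi$ on $(0,T)$ such that
\begin{equation}\label{TH}
\ddot\theta=\frac{2\theta}{\rho^2},\qquad\dot\xi+mh\xi=m\theta,\qquad\dot\theta<0,\qquad\xi>0,
\end{equation}
and such that $\xi$, $\dot\xi$ and $\ddot\xi$ are bounded.
\end{lemma}
\begin{proof}
Near $t=0$ we have $2\rho^{-2}=2t^{-2}+O(1)$. The first equation of \eqref{TH} therefore has a solution with $\theta_1=t^2(1+O(t^2))$ and $\dot\theta_1=2t(1+O(t^2))$. By reduction of order, every solution satisfies
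\begin{equation}\label{AS}
\theta=\frac{k_0}t+O(t),\qquad\dot\theta=-\frac{k_0}{t^2}+O(1)
\end{equation}
for some constant $k_0$. Positive solutions are convex, so $\theta_1>0$ and $\dot\theta_1>0$ on $(0,T)$. The same statements at $t=T$ give a solution with $\theta_2>0$ and $\dot\theta_2<0$. Both are $\nu$-integrable. Choose $k>0$ so that $\theta=\theta_2-k\theta_1$ has $\int\theta\,d\nu=0$, and set
\[
\xi(t)=\frac m{\rho^m}\int_0^t\theta\,d\nu=-\frac m{\rho^m}\int_t^T\theta\,d\nu.
\]
Since $\dot\theta<0$ and $\theta$ has mean zero, \eqref{TH} holds. By \eqref{AS}, $\xi=k_0+O(t^2)$ near $0$. Hence $\dot\xi=m(\theta-h\xi)=O(t)$ and $\ddot\xi=m(\dot\theta-\dot h\xi-h\dot\xi)=O(1)$. The other endpoint is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NEG}]
Let $X=\xi\dot\phi$, so that $j=2\dot\xi e+\xi\dot e$. The bounds in Lemma \ref{XI} ensure that $X\in H^1$ and that no boundary terms arise below. Differentiating \eqref{E1} gives
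\[
\nabla_t^2\dot\phi+mh\nabla_t\dot\phi+m\dot h\dot\phi=\Hess V(\dot\phi).
\]
Pairing this with $\xi^2\dot\phi$ and integrating by parts, we find
\begin{equation}\label{Q0}
Q_0(\xi\dot\phi)=\int e\,(\dot\xi^2+m\dot h\xi^2)\,d\nu.
\end{equation}
Now let $\zeta=-\dot\xi=m(h\xi-\theta)$, which also lies in $H^1$. By \eqref{E2}, $\ddot h=2h\rho^{-2}-\dot e/(m-1)$. Therefore
\[
\ddot\zeta+mh\dot\zeta=m(\ddot h\xi+2\dot h\dot\xi-\ddot\theta)
=\frac{2m}{\rho^2}(h\xi-\theta-\dot\xi)-\frac ja=\frac{2n\zeta}{\rho^2}-\frac ja.
\]
This is the Euler--Lagrange equation of the concave maximisation problem in \eqref{Q}. So $\zeta$ is the maximiser, and the maximum is
\[
\int\zeta j\,d\nu=-\int(2\dot\xi^2e+\xi\dot\xi\dot e)\,d\nu=\int e\,(-\dot\xi^2+\xi\ddot\xi+mh\xi\dot\xi)\,d\nu.
\]
We add \eqref{Q0} and discard the last term of \eqref{Q}, which is non-positive. This gives
\[
Q(X)\le\int e\,\xi\,\frac d{dt}(\dot\xi+mh\xi)\,d\nu=m\int e\,\xi\,\dot\theta\,d\nu<0,
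\]
because $e$ is not identically zero.
\end{proof}

\section{Existence of Instantons}
We assume Hypothesis \ref{HYP} throughout this section. Our tool is the mountain pass theorem with information on the Morse index; see \cite{LS} and \cite[Chapter 10]{Gh}.

\begin{theorem}\label{MP}
Let $G$ be a smooth function on a complete connected Riemannian Hilbert manifold. Let $c'$ be the infimum of $\max G$ over paths joining two given points, and suppose that $c'$ exceeds the values of $G$ at both points. Assume that $G$ satisfies the Palais--Smale condition at all levels near $c'$, and that its Hessian is Fredholm at the critical points on these levels. Then $G$ has a critical point at level $c'$ with
\[
\mathrm{index}\le1\le\mathrm{index}+\mathrm{nullity}.
\]
\end{theorem}

We cannot apply this directly to $F$, for two reasons. The weight $u^2$ degenerates at the poles. Also, if $V$ changes sign, $A$ and $Y$ can tend to zero together while $F$ stays bounded. We modify $F$ to remove both problems.

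For $\eps\in(0,\frac14)$, let $I_\eps=[\eps,1-\eps]$. Given $\phi\in\mathcal H$, define $\phi^\eps(x)=\phi\big(\frac{x-\eps}{1-2\eps}\big)$ on $I_\eps$, and extend it continuously to $[0,1]$ by constants. Put $w^\eps=|(\phi^\eps)'|^2$. By a \emph{cut-off}, we mean a smooth non-increasing function $\chi\ge0$ on $(0,\infty)$ that equals $M+1$ near $0$ and vanishes near $Y_0$. On the open set $\{\phi\in\mathcal H:w^\eps\in\mathcal O\}$, define
\[
G(\phi)=\big(A(\phi)+\chi(Y_\eps)\big)\left(\frac{Y_0}{Y_\eps}\right)^\kappa,\qquad Y_\eps=Y(w^\eps).
\]
When $Y_\eps$ is small, $G\ge(Y_0/Y_\eps)^\kappa$. So on each sublevel set of $G$, $Y_\eps$ has a positive lower bound independent of $\eps$. By Lemmas \ref{SM} and \ref{CL}, $G$ is smooth and its sublevel sets are closed in $\mathcal H$. We also note that
\begin{equation}\label{AG}
A(\phi)\le G(\phi)\quad\text{whenever }G(\phi)>0.
\end{equation}
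Let $c(\chi,\eps)$ be the mountain pass level of $G$ between $p$ and $q$.

\begin{lemma}\label{LEV}
Given $\eta\in(0,1)$ and $y_*>0$, there is a cut-off $\chi$ vanishing on $[y_*,\infty)$ such that $|c(\chi,\eps)-c|<\eta$ for all small $\eps$.
\end{lemma}
\begin{proof}
Take a path from $p$ to $q$ with $\max F<c+\eta$. Choose $\chi$ to vanish on $[y_*,\infty)$ and near all values of $Y$ along this path. As $\eps\to0$, $w^\eps\to|\phi'|^2$ in $L^1$, uniformly on compact subsets of $\mathcal H$. Hence $c(\chi,\eps)<c+\eta$ for small $\eps$.

Conversely, let $\phi$ lie in the domain of $G$, and put $w=|\phi'|^2$. For $z\in H^1_0$, define $z^\eps$ in the same way as $\phi^\eps$. Then $L_{w^\eps}(z^\eps)=L_w(z)/(1-2\eps)$, so $w\in\mathcal O$. Let $u=u[w]$. Testing $E_{w^\eps}$ with $u^\eps+su_0$ gives
\[
Y_\eps\le\Big(\sqrt{\tfrac{L_w(u)}{1-2\eps}}+s\sqrt{Y_0}\Big)^2+m(m-1)\Big(\int_0^1u^{-2/m}+s^{-2/m}\int_{[0,1]\setminus I_\eps}u_0^{-2/m}\Big).
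\]
Since $L_w(u)\le Y_0$, choosing first $s$ and then $\eps$ small shows that $Y_\eps\le Y(w)+o(1)$, uniformly in $\phi$. On $\{G\le c+1\}$, $Y_\eps$ is bounded away from zero, so $F\le(1+o(1))\max\{G,0\}$ there. Thus $c\le(1+o(1))\,c(\chi,\eps)$.
\end{proof}

From now on, we identify $\phi$ with $\phi^\eps$, and write $Y=Y_\eps$, $u=u[w^\eps]$ and $A=(1-2\eps)^{-1}\int_{I_\eps}V(\phi)\,dx$. Where $G>0$, define
\begin{equation}\label{ELL}
\delta_0=\chi(Y)-\frac{Y\chi'(Y)}\kappa\ge0,\qquad A_*=(1-2\eps)(A+\delta_0)>0,\qquad\ell^2=\frac Y{2\kappa A_*}.
\end{equation}
By \eqref{DY},
\begin{equation}\label{DG}
dG[X]=\alpha\int_{I_\eps}\big(u^2\langle\phi',\nabla_xX\rangle+\ell^2\langle\nabla V,X\rangle\big)dx,\qquad
\alpha=\frac{2\kappa(A+\delta_0)}Y\Big(\frac{Y_0}Y\Big)^\kappa\ge\frac{2\kappa G}{Y_0}.
\end{equation}

\begin{lemma}\label{CRIT}
If $V(p)<c(\chi,\eps)<b'$, then $G$ has a critical point at level $c(\chi,\eps)$ with $\mathrm{index}\le1\le\mathrm{index}+\mathrm{nullity}$.
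\end{lemma}
\begin{proof}
Compose $G$ with a smooth non-decreasing function that is the identity on $(-\infty,b']$ and is constant on $[b'+1,\infty)$. Since the sublevel sets of $G$ are closed, the result extends smoothly to all of $\mathcal H$ by that constant. It remains to check the two analytic hypotheses of Theorem \ref{MP}.

Let $\phi_i$ be a Palais--Smale sequence at a level in $(0,b')$. By \eqref{AG}, $\phi_i$ meets the compact set $\{V\le b'\}$ for large $i$. The inequality $L_{w^\eps}(u_0)>0$ bounds $\int_{I_\eps}|\phi_i'|^2$. After passing to a subsequence, the curves $\phi_i$ and parallel orthonormal frames along them converge uniformly. The values of $Y$ are bounded away from zero, so the numbers $\ell_i$ are bounded. By Lemma \ref{CL} and concavity, we may also assume that $u_i\ge u_0$ converges uniformly on $I_\eps$. In the parallel frames, \eqref{DG} gives
\[
u_i^2\phi_i'-\ell_i^2\int_\eps^x\nabla V(\phi_i)\to0\quad\text{in }L^2(I_\eps).
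\]
The integrals are uniformly Lipschitz, so a subsequence of $\phi_i$ converges in $H^1$.

A critical point solves \eqref{X1} on $I_\eps$, so $\phi'$ is bounded. The Hessian there is $\alpha\int_{I_\eps}u^2|\nabla_xX|^2$ plus terms of order zero, terms of finite rank, and a multiple of $D^2Y[k,k]$ with $k=2\langle\phi',\nabla_xX\rangle$. The last of these is compact by \eqref{DY}, because $L^2$ embeds compactly in $H^{-1}$. Hence the Hessian is Fredholm.
\end{proof}

The main estimate shows that the cut-off plays no role at these critical points.

\begin{lemma}\label{APB}
There are constants $y_*,C>0$ and a compact set $N_0\subset N$, independent of $\chi$ and $\eps$, with the following property. Every critical point with $V(p)\le G\le b'$ satisfies $Y\ge2y_*$. If $\chi$ vanishes on $[y_*,\infty)$, then $\phi$ takes values in $N_0$, and
\begin{equation}\label{EST}
C^{-1}\le\ell\le C,\qquad u^2|\phi'|\le Cx(1-x),\qquad|\delta|\le C\eps,
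\end{equation}
where $\delta$ is the constant in \eqref{UD}.
\end{lemma}
\begin{proof}
By \eqref{DG}, $\phi$ solves \eqref{X1} on $I_\eps$ with $\phi'(\eps)=\phi'(1-\eps)=0$. So $\phi$ is $C^1$ and piecewise smooth, and $u$ is $C^2$ on $(0,1)$. Define $t\in[0,T]$ and $\rho$ by \eqref{VG}, with $\ell$ as in \eqref{ELL}. Lemma \ref{BI} applies. On the two caps where $\phi$ is constant, $U$ is constant and equal to $V+\delta$. Hence $|\dot\rho|\to1$ at the endpoints, and $h$ decreases strictly from $+\infty$ to $-\infty$. By \eqref{UD}, $U$ is non-decreasing until $\rho$ reaches its maximum $r$, and non-increasing afterwards.

Equations \eqref{INT}, \eqref{YID} and \eqref{ELL} give
\begin{equation}\label{AST}
\int_0^1(V+\delta)\,dx=\frac{(m-1)^2}2\int_0^1\rho^{-2}dx=\frac Y{2\kappa\ell^2}=A_*.
\end{equation}
Set $F_*=A_*(Y_0/Y)^\kappa$ and $r_0=1/H(F_*)$, and note that $F_*\ge(1-2\eps)G\ge V(p)/2$. We have $\int\rho^{n-3}dt=\ell^{n-2}Y/(n(n-2))$. By \eqref{MIN}, this depends only on $F_*$, so it equals its value on the round sphere:
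\begin{equation}\label{RAD}
\int_0^T\rho^{n-3}dt=r_0^{n-2}\int_0^\pi\sin^{n-3}s\,ds.
\end{equation}

\medskip\noindent\textbf{First Step.} We bound $U$. Its maximum is $m(m-1)/(2r^2)$, so $\dot\rho^2\ge1-\rho^2/r^2$. Using $\rho$ as a variable on each side of its maximum, we get
\[
T\le\pi r,\qquad\int_0^T\rho^{n-3}dt\le r^{n-2}\int_0^\pi\sin^{n-3}s\,ds.
\]
By \eqref{RAD}, $r\ge r_0$, which means that $U\le F_*$. Splitting the first integral in \eqref{AST} over $I_\eps$ and the caps, we find
\begin{equation}\label{DEL}
(1-2\eps)(\delta-\delta_0)=-\eps\big(U(0)+U(T)\big).
\end{equation}
Thus $\delta\ge-F_*$. Since $U$ takes its minimum on a cap,
\begin{equation}\label{UB}
-K^2F_*\le-M-F_*\le U\le F_*,\qquad K^2=1+\frac{2M}{V(p)}.
\end{equation}

\medskip\noindent\textbf{Second Step.} We bound $Y$. By \eqref{UB}, $\dot\rho^2\le1+K^2\rho^2/r_0^2$, so \eqref{RAD} implies
\[
2\int_0^{r/r_0}\frac{s^{n-3}\,ds}{\sqrt{1+K^2s^2}}\le\int_0^\pi\sin^{n-3}s\,ds.
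\]
As $n\ge3$, the left side tends to infinity with $r/r_0$. Hence $r\le C_1r_0$, where $C_1$ depends only on $n$ and $K$. By \eqref{AST},
\[
\Big(\frac Y{Y_0}\Big)^\kappa=\frac{A_*}{F_*}\ge\frac{(m-1)^2}{2r^2F_*}\ge\frac a{C_1^2}.
\]
This proves the first claim, with $2y_*=Y_0(a/C_1^2)^{1/\kappa}$. Suppose now that $\chi$ vanishes on $[y_*,\infty)$. Then $\delta_0=0$ and $F_*=(1-2\eps)G\le b'$. The bounds on $\ell$ and $\delta$ follow from \eqref{ELL}, \eqref{DEL} and \eqref{UB}.

\medskip\noindent\textbf{Third Step.} We bound the length of $\phi$. By \eqref{E2}, $e\le-(m-1)\dot h$, so the integral of $e$ over $\{|h|\le1\}$ is at most $2(m-1)$. On $\{|h|\ge1\}$, \eqref{UD} gives $e\le|\dot U|/m$, and the total variation of $U$ is at most $2(1+K^2)F_*$. Therefore $\int_0^Te\,dt\le C$. Since $T\le\pi C_1r_0$ is bounded, so is the length of $\phi$. By \eqref{AG}, $\phi$ meets $\{V\le b'\}$, so it stays in a fixed compact set $N_0$. Finally, $\nabla V$ is bounded on $N_0$, and integrating \eqref{X1} from either end of $I_\eps$ gives $u^2|\phi'|\le Cx(1-x)$.
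\end{proof}

It remains to pass to the limit.

\begin{proof}[Proof of Theorem \ref{MAIN}]
Lemma \ref{GEO} gives $V(p)<c\le b$. Fix $y_*$ as in Lemma \ref{APB}. By Lemmas \ref{LEV} and \ref{CRIT}, there are cut-offs $\chi_i$ vanishing on $[y_*,\infty)$, numbers $\eps_i\to0$, and critical points $\phi_i$ whose levels tend to $c$ and which satisfy the index bounds. By \eqref{EST} and $u_i\ge u_0$,
\begin{equation}\label{DOM}
|\phi_i'|\le C(x(1-x))^{\frac2n-1}.
\end{equation}
The right side is integrable, and its square belongs to $W$.

After passing to a subsequence, $\ell_i\to\ell>0$ and $\phi_i\to\phi$ uniformly on $[0,1]$. By Lemma \ref{CL} and concavity, we may assume that $u_i$ converges locally uniformly on $(0,1)$, and then, by \eqref{X1}, that $\phi_i'\to\phi'$ locally uniformly. By \eqref{DOM}, $|\phi_i'|^2\to w=|\phi'|^2$ in $W$. Lemmas \ref{CL} and \ref{SM} show that $w\in\mathcal O$ and that $u_i\to u=u[w]$ in $\mathcal B$. By \eqref{X2}, $u_i'\to u'$ locally uniformly as well. The limit solves \eqref{E1} and \eqref{E2}, and it solves \eqref{E3} because $\delta_i\to0$. Moreover, $F(\phi)=c$ and $\ell^2=Y(w)/(2\kappa A(\phi))$.

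\medskip\noindent\textbf{Smoothness.} Since $u$ is comparable to $u_0$, both $\rho$ and $t$ are comparable to $x^{1/n}$ near $0$, and \eqref{EST} gives $|\dot\phi|\le Ct$. By \eqref{E3}, $\dot\rho\to1$. Extend $\phi$ evenly and $\rho$ oddly across $0$, and write $\rho=t\varrho$. In coordinates on $N$, the equations give
\[
\ddot\rho=J_1(\phi,\dot\phi)\rho,\qquad\ddot\phi+m\frac{\dot\rho}{\varrho}\frac{\dot\phi}t=J_2(\phi,\dot\phi),
\]
where $J_1$ and $J_2$ are smooth and even in $\dot\phi$. The second equation integrates to
\[
\frac{\dot\phi(t)}t=\varrho(t)^{-m}\int_0^1s^m\varrho(st)^mJ_2\big(\phi(st),\dot\phi(st)\big)\,ds.
\]
If $\phi\in C^k$ with $k\ge1$, these formulae give in turn $\rho\in C^{k+1}$, $\dot\phi/t\in C^{k-1}$ and $\phi\in C^{k+1}$. So both extensions are smooth, and the same holds at $T$. We have obtained an instanton. By \eqref{ACT} and \eqref{MIN}, its action is $\sigma(c)$.

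\medskip\noindent\textbf{The index.} Near $\phi_i$, the cut-off term vanishes. By \eqref{MIN}, $\sigma((1-2\eps_i)G)/|S^m|$ is there the minimum over $\ell$ of $\ell^n\int_{I_{\eps_i}}V-\frac12\ell^{n-2}Y$. The Hessian of $G$ at $\phi_i$ is therefore a positive multiple of
\begin{align*}
Q_i(X)={}&\ell_i^{n-2}\Big(\int_{I_{\eps_i}}u_i^2\big(|\nabla_xX|^2-\langle R^N(X,\phi_i')\phi_i',X\rangle\big)-\frac12D^2Y[k_i,k_i]\Big)\\
&+\ell_i^n\Big(\int_{I_{\eps_i}}\Hess V(X,X)-\frac{2\big(\int_{I_{\eps_i}}\langle\nabla V,X\rangle\big)^2}{n\int_{I_{\eps_i}}V}\Big),
\end{align*}
where $k_i=2\langle\phi_i',\nabla_xX\rangle$ and $D^2Y$ is evaluated at $|\phi_i'|^2$.

Suppose that $Q$ is negative definite on a two-dimensional space. Points have zero capacity in $S^n$, so we may assume that this space consists of smooth sections compactly supported in $(0,1)$. Transfer them to $\phi_i$ using convergent parallel frames. Then $k_i$ converges in $W$, and Lemma \ref{SM} and \eqref{ZZ} show that $Q_i\to Q$ on this space. This contradicts the index bound for $\phi_i$. Hence $Q$ has index at most one. If $\phi$ is non-constant, Theorem \ref{NEG} gives case (i).

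\medskip\noindent\textbf{The constant case.} Suppose that $\phi\equiv y$. Then $\nabla V(y)=0$, $V(y)=c$, the metric is round, and $Q(X)=\int(|\dot X|^2+\Hess V(X,X))\,d\nu$. The two lowest invariant eigenvalues of the Laplacian are $0$ and $nH(c)^2$. Since the index is at most one, the lowest eigenvalue $\mu$ of $\Hess V(y)$ satisfies $\mu\ge-nH(c)^2$, and the others are non-negative.

Assume that $\mu>0$, and let $\psi=\dist(\cdot,y)^2$. Near $y$, $\psi$ is convex and $\langle\nabla\psi,\nabla V\rangle>0$ except at $y$ itself. For large $i$, \eqref{X1} gives
\[
\big(u_i^2(\psi\circ\phi_i)'\big)'\ge\ell_i^2\langle\nabla\psi,\nabla V\rangle\quad\text{on }I_{\eps_i}.
\]
The left side integrates to zero, so $\phi_i\equiv y$. But then $Q_i$ is positive definite, contradicting $\mathrm{index}+\mathrm{nullity}\ge1$. Thus $\mu\le0$, and case (ii) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{JSC}]
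The assumptions exclude case (ii), so we only need to show that $c<b$. There are finitely many critical points at level $b$, and no other critical values near $b$. By Morse theory on $N$, there is a path $\gamma$ from $p$ to $q$ along which $V<b$, except at finitely many parameters where $\gamma$ passes through a critical point of index one at level $b$.

Let $\tau_0$ be such a parameter, and let $\mu$ be the negative eigenvalue there. Let $v(\tau)$ be a unit vector field along $\gamma$ such that $v(\tau_0)$ is a corresponding eigenvector. For $f\in H^1(0,1)$ with $\int f=0$ and $\int f^2=1$, put
\[
\Phi(\tau,s)=F\big(\exp_{\gamma(\tau)}(sfv(\tau))\big).
\]
Then $\Phi(\tau,0)=V(\gamma(\tau))$ and $\partial_s\Phi(\tau,0)=0$. By \eqref{DY},
\[
\partial_s^2\Phi(\tau_0,0)=\mu+\frac{2\kappa b}{Y_0}\int_0^1u_0^2f'^2.
\]
The infimum of the last integral over such $f$ is $Y_0/m$, the first non-zero eigenvalue of the round sphere with scalar curvature $Y_0$. Since $2\kappa b/m=nH(b)^2<-\mu$, we can choose $f$ so that this second derivative is negative. Then $\Phi(\tau,s)<V(\gamma(\tau))$ for $(\tau,s)$ near $(\tau_0,0)$ with $s\ne0$. Take $s=s(\tau)$ to be a small bump function with $s(\tau_0)>0$, and do the same at each exceptional parameter. This gives a path from $p$ to $q$ on which $F<b$.
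\end{proof}

\section{An Example of Non-Existence}
We conclude by showing that case (ii) of Theorem \ref{MAIN} cannot be omitted, and that the constant $n$ in Corollary \ref{JSC} cannot be lowered. The argument is that of Lichnerowicz's eigenvalue estimate; for a related necessary condition with one field, see \cite{BD}.

Suppose that $V\ge v_0>0$, and let $(g,\phi)$ be a non-constant instanton. Put $J=-\int\Hess V(\dot\phi,\dot\phi)\,d\nu$. By \eqref{E1}, an integration by parts and the Cauchy--Schwarz inequality,
\[
J=\int|\nabla_t\dot\phi+mh\dot\phi|^2d\nu\le n\int\big(|\nabla_t\dot\phi|^2+mh^2e\big)d\nu.
\]
Equations \eqref{E2} and \eqref{E3} give $m(\dot h+h^2)=-mH(V)^2-e$. Formula \eqref{Q0} is also valid for $\xi=1$, and it yields
\[
\int\big(|\nabla_t\dot\phi|^2+mh^2e\big)d\nu-J=m\int(\dot h+h^2)e\,d\nu<-mH(v_0)^2\int e\,d\nu.
\]
Combining the two inequalities, we obtain $J>nH(v_0)^2\int e\,d\nu$. Therefore, if $\Hess V\ge-nH(v_0)^2$ everywhere, every instanton is constant.

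Now fix $s\in(0,1)$, define $k>0$ by $sk^2=nH(1-s)^2$, and take
\[
N=\mathbb R/(4\pi/k)\mathbb Z,\qquad V(y)=1+s\cos(ky).
\]
The two minima satisfy Hypothesis \ref{HYP} with $b=1+s$, and there is no non-constant instanton. At the top of each barrier,
\[
V''=-n\,\frac{1-s}{1+s}\,H(b)^2.
\]
Letting $s\to0$ shows that Corollary \ref{JSC} fails if $n$ is replaced by any smaller constant.

\end{document}
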